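\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\fH}{\mathfrak H}
\newcommand{\rE}{\mathrm E}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ea}{e^{a|D_x|^{1/2}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Hydrostatic approximation by Fourier majorants]
{Global hydrostatic approximation of the hyperbolic Navier--Stokes system by Fourier majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Paicu and Zhang on the hyperbolic Navier--Stokes system in a thin strip with small Gevrey class 2 data: global well-posedness of the scaled system and of its hydrostatic limit, propagation of regularity, and convergence for all time. The energy identity is used at one horizontal frequency at a time. It shows that, for both systems, all the Picard iterates are dominated by the solution of a scalar equation $g=h+Kg*g$ on the line. The estimates are then read off from $g$, with no further loss of Gevrey radius.
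\end{abstract}

\maketitle

\section{Introduction}

If the stress in a viscous fluid responds with a delay, as the heat flux does in Cattaneo's law, and only the linear part of the correction is kept, one obtains the hyperbolic Navier--Stokes equations
\[
\p_t^2\mathbf u+\p_t\mathbf u+\mathbf u\cdot\nabla\mathbf u-\nu\Delta\mathbf u+\nabla p=0,\qquad \operatorname{div}\mathbf u=0;
\]
see \cite{BNP,PR}. We consider them in $\R\times(0,\e)$, with $\nu=\e^2$ and no slip at the walls. Writing $\mathbf u=(u,\e v)(t,x,y/\e)$ gives, in $\cS=\R\times(0,1)$,
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\cL u+\p_xp=0,\qquad \e^2\cL v+\p_yp=0,\\
&\p_xu+\p_yv=0,\qquad (u,v)|_{y=0,1}=0,\\
&U|_{t=0}=U_0,\qquad \p_tU|_{t=0}=U_1,
\end{aligned}\right.
\end{equation}
where
\[
U=(u,\e v),\qquad \cL=\p_t^2+\p_t+u\p_x+v\p_y-\Delta_\e,\qquad \Delta_\e=\e^2\p_x^2+\p_y^2 .
\]
We allow $0\le\e\le1$. The case $\e=0$ is the hydrostatic limit, also called the hyperbolic Prandtl system. The data $U_j=(u_j,\e v_j)$ are always assumed to be compatible:
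\[
\int_0^1u_j\,dy=0,\qquad v_j=-\int_0^y\p_xu_j\,dy'\quad(j=0,1),\qquad u_0|_{y=0,1}=0 .
\]

The term $v\p_yu$ loses one horizontal derivative. For the classical Navier--Stokes equations, Paicu, Zhang and Zhang \cite{PZZ} justified the hydrostatic limit globally in time for small analytic data. Aarach \cite{A} did the same for \eqref{sys}. Paicu and Zhang \cite{PZ} reached Gevrey class 2, using Bony's decomposition and several time-weighted Chemin--Lerner norms. Li and Yang \cite{LY} then gave a direct energy proof, which also covers three dimensions. They close a priori estimates on weighted sums of derivatives by a bootstrap, and they measure the solution with a smaller radius than the data. Related models are studied in \cite{DKS,LPZ,LX}.

The purpose of this paper is to prove the results of \cite{PZ}, in their original norms, by a simpler argument which includes existence and uniqueness. Fix $a>0$ and $0<\ka\le\frac16$; the constant $\mathfrak K$ of \cite{PZ} lies in this range. As in \cite{PZ}, set
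\[
\Phi(t,\xi)=\frac a2\bigl(1+e^{-\ka t/2}\bigr)|\xi|^{\frac12},\qquad f_\Phi=e^{\Phi(t,D_x)}f,\qquad \nabla_\e=(\e\p_x,\p_y),
\]
and
\begin{align*}
\fH^\e_s(U_0,U_1)={}&\|\ea(U_0,\nabla_\e U_0,U_1)\|_{\cB^s}\\
&+\sqrt{a\ka}\,\|\ea U_0\|_{\cB^{s+\frac14}}+a\ka\|\ea U_0\|_{\cB^{s+\frac12}},\\
\rE^\e_s(U)={}&\|e^{\ka t}(U,\nabla_\e U,\p_tU)_\Phi\|_{\wt L^\infty(\cB^s)}
+\|e^{\ka t}(\nabla_\e U,\p_tU)_\Phi\|_{\wt L^2(\cB^s)}\\
&+\sqrt{a\ka}\,\|e^{\frac34\ka t}U_\Phi\|_{\wt L^\infty(\cB^{s+\frac14})}
+a\ka\|e^{\frac12\ka t}U_\Phi\|_{\wt L^\infty(\cB^{s+\frac12})}.
\end{align*}
The time norms are taken over $\R^+$, and the spaces are recalled in Appendix \ref{app}. By a solution we mean a distributional solution such that
\begin{equation}\label{class}
e^{-\frac a4|D_x|^{1/2}}(\p_tU,\p_yU)_\Phi\in L^\infty_{\rm loc}([0,\infty);\cB^{\frac12}).
\end{equation}
This holds in particular when $\rE^\e_{1/2}(U)$ is finite on bounded time intervals.

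Our first statement covers the scaled system and its limit together.

\begin{thm}\label{th1}
There is $c_0=c_0(a,\ka)>0$ such that, if $0\le\e\le1$ and
\begin{equation}\label{small0}
\|\ea(\p_yU_0,U_1)\|_{\cB^{\frac12}}\le c_0,
\end{equation}
then \eqref{sys} has a unique global solution $U$. For every $s>-\frac12$,
\[
\rE^\e_s(U)\le C_s\,\fH^\e_s(U_0,U_1).
\]
\end{thm}

The second gives one more vertical derivative for the limit system.

\begin{thm}\label{th2}
There is $c_1=c_1(a,\ka)\in(0,c_0]$ such that, if $\e=0$, $u_1|_{y=0,1}=0$ and
\begin{equation}\label{small1}
\|\ea(\p_y^2u_0,\p_yu_1)\|_{\cB^{\frac12}}\le c_1,
\end{equation}
then the solution of Theorem \ref{th1} satisfies, for every $s>-\frac12$,
\begin{multline}\label{high}
\rE^0_s(\p_yu)+\|e^{\ka t}(\p_t^2u)_\Phi\|_{\wt L^2(\cB^s)}\\
\le C_s\bigl(\fH^0_s(u_0,u_1)+\fH^0_{s+\frac14}(u_0,u_1)+\fH^0_s(\p_yu_0,\p_yu_1)\bigr).
\end{multline}
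\end{thm}

The third is the hydrostatic approximation.

\begin{thm}\label{th3}
There is $c_2=c_2(a,\ka)\in(0,1]$ with the following property. Let $(u,v)$ be as in Theorem \ref{th2}, with $\fH^0_{1/2}(u_0,u_1)\le c_2$ and
\[
M=\fH^0_{\frac12}(u_0,u_1)+\fH^0_3(u_0,u_1)+\fH^0_{\frac12}(\p_yu_0,\p_yu_1)<\infty .
\]
Let $0<\e\le1$, and let $U^\e=(u^\e,\e v^\e)$ solve \eqref{sys} with any data satisfying \eqref{small0}. Then $W=U^\e-(u,\e v)$, with initial data $(W_0,W_1)$, satisfies
\[
\rE^\e_{\frac12}(W)\le C\,\fH^\e_{\frac12}(W_0,W_1)+C_aM\e .
\]
\end{thm}

\begin{rmk}
Theorem \ref{th1} contains parts (1) and (2) of \cite[Theorem 1.1]{PZ}, as well as \cite[Theorem 1.2]{PZ}. Theorem \ref{th2} contains part (3) of \cite[Theorem 1.1]{PZ}, and Theorem \ref{th3} contains \cite[Theorem 1.3]{PZ}. The conditions on the traces of the data are implicit there, since the conclusions force them. The proof gives slightly more than is stated in \cite{PZ}: the range of $s$ is larger, \eqref{high} has no quartic term in the data, and the error $W$ decays exponentially.
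\end{rmk}

\begin{rmk}
The weight $\Phi$ is taken from \cite{PZ}; radii that decrease in time appear earlier in \cite{Ch}. That an equation of second order in time can afford to lose one derivative in Gevrey class 2 underlies \cite{LMY,LX,LY,PZ}. It is used frequency by frequency, for a linearized model, in \cite{DKS}. Domination of the Fourier transform by a solution of a scalar convolution equation comes from the theory of the classical Navier--Stokes equations \cite{LJS,MS,LR}, and so does the pairing of $L^\infty$ and $L^1$ norms in time \cite{LL}. Improved triangle inequalities such as \eqref{tri} are familiar in Gevrey estimates; see \cite{BM}. Our contribution is to combine these ideas so that all time norms are taken \emph{before} any norm in frequency. The nonlinear term then needs a single pointwise inequality, and Besov norms are applied only to nonnegative functions of one variable.
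\end{rmk}

Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{s2}, \ref{s3} and \ref{s4}. Appendix \ref{app} treats the scalar equation. No estimate from the papers above is used.

We close with some notation. Constants $C$ are absolute, $C_s$ depends only on $s$, and $C_a$ only on $a$ and $\ka$. The Fourier transform in $x$ is normalized so that $\wh{fg}=\wh f*\wh g$, and convolutions are in $\xi$. We write
\[
\|f\|=\|\wh f(t,\xi,\cdot)\|_{L^2(0,1)},\qquad \|f\|_\infty=\|\wh f(t,\xi,\cdot)\|_{L^\infty(0,1)},\qquad \bar f=\int_0^1f\,dy .
\]
Thus $\|f\|$ is a function of $(t,\xi)$. We drop the hats when $\xi$ is fixed. Poincar\'e's inequality $\|f\|\le\|\p_yf\|$ holds if $f$ vanishes at $y=0$ or if $\bar f=0$. Finally, for a nonnegative function $g(\xi)$,
\[
|g|_s=\sum_{k\in\Z}\bigl\||\xi|^sg\bigr\|_{L^2(I_k)},\qquad I_k=\{2^k\le|\xi|<2^{k+1}\}.
\]

\section{Global well-posedness of the system \eqref{sys}}\label{s2}

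We first remove the pressure. For fixed $\xi$, let
\[
H=\bigl\{(\psi',-i\e\xi\psi):\psi\in H^1_0(0,1)\bigr\},\qquad
V=\bigl\{(\psi',-i\e\xi\psi):\psi\in H^2_0(0,1)\bigr\}.
\]
Let $P$ be the orthogonal projection of $L^2(0,1)^2$ onto $H$. Let $A\ge\pi^2$ be the self-adjoint operator in $H$ defined by the form $\|\nabla_\e Z\|^2=\|\p_yZ\|^2+\e^2\xi^2\|Z\|^2$ on $V$. Put
\[
Q(u,Z)=u\p_xZ+v\p_yZ,\qquad\text{where}\quad v=-\int_0^y\p_xu\,dy' .
\]
The constraints in \eqref{sys} say that $\wh U(t,\xi)\in V$. A pressure exists if and only if $\p_y\cL u=\e^2\p_x\cL v$. This means that $\wh{\cL U}$ annihilates $(\psi',-i\e\xi\psi)$ for all $\psi\in C_c^\infty(0,1)$, and these fields are dense in $V$. Hence \eqref{sys} is equivalent to
\begin{equation}\label{mode}
\p_t^2\wh U+\p_t\wh U+A\wh U=-P\wh{Q(u,U)}\qquad\text{for almost every }\xi,
\end{equation}
with the given data.

Next we introduce the weights
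\[
m=e^{\frac a4|\xi|^{1/2}},\qquad
w=\exp\Bigl(\gamma t+\frac a2e^{-\ka t/2}|\xi|^{\frac12}\Bigr),\qquad
\La=\frac{a\ka}4e^{-\ka t/2}|\xi|^{\frac12}.
\]
Here $\gamma\in[\ka,\frac14]$, and no constant will depend on $\gamma$. A value other than $\gamma=\ka$ is needed only once, in \eqref{extra}. Note that
\[
\p_tw=(\gamma-\La)w,\qquad w|_{t=0}=m^2,\qquad e^{\ka t+\Phi}\le m^2w .
\]
We set
\[
\cE_\e(Z)=w\bigl(\|\p_tZ\|+\|\nabla_\e Z\|+\La\|Z\|\bigr),\qquad
\langle z\rangle=\sup_{t\ge0}z+\int_0^\infty(1+\La)z\,dt,
\]
and measure solutions and forces by two functions of $\xi$ alone:
\[
[Z]_\e=\langle\cE_\e(Z)\rangle,\qquad \{F\}=\int_0^\infty w\|F\|\,dt .
\]
We have $\|z\|_{L^2_t}\le\langle z\rangle$, $a\ka e^{-\ka t/2}|\xi|^{1/2}=4\La$ and $2\La^{1/2}\le1+\La$. So \eqref{besov} gives, whenever $\|Z\|\le\|\p_yZ\|$,
\begin{equation}\label{dict}
\rE^\e_s(Z)\le C_s\bigl|m^2[Z]_\e\bigr|_s,\qquad
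\bigl|m^2\cE_\e(Z)(0)\bigr|_s\le C_s\,\fH^\e_s\bigl(Z(0),\p_tZ(0)\bigr).
\end{equation}

The proof of Theorem \ref{th1} rests on three lemmas. The first two also hold with $\R^+$ replaced by $[0,T]$.

\begin{lem}\label{lin}
Fix $\xi$. For $Z(0)\in V$, $\p_tZ(0)\in H$ and $F\in L^1_{\rm loc}([0,\infty);L^2)$, the equation $\p_t^2Z+\p_tZ+AZ=PF$ has a unique weak solution. It belongs to $C(V)\cap C^1(H)$, and
\[
[Z]_\e\le C_1\bigl(\cE_\e(Z)(0)+\{F\}\bigr)
\]
with an absolute constant $C_1$.
\end{lem}

\begin{lem}\label{bil}
Let $K_0=16(a\ka)^{-2}$. If $u|_{y=0}=0$, then for scalar or vector $Z$,
\begin{equation}\label{point}
w\|Q(u,Z)\|\le K_0\Bigl(\cE_0(u)*\bigl(\La\cE_0(Z)\bigr)+\bigl(\La\cE_0(u)\bigr)*\cE_0(Z)\Bigr).
\end{equation}
Consequently $\{Q(u,Z)\}\le2K_0\,[u]_0*[Z]_0$.
\end{lem}

\begin{lem}\label{maj}
There is an absolute constant $c_*>0$ such that, if $K>0$, $h\ge0$ and $K|mh|_{1/2}\le c_*$, then the equation
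\[
g=h+Kg*g
\]
has a solution $g\ge0$ with
\[
|mg|_{\frac12}\le2|mh|_{\frac12},\qquad K\|g\|_{L^1}\le\tfrac14,\qquad
|m^2g|_s\le C_s|m^2h|_s\quad\text{for all }s>-\tfrac12 .
\]
\end{lem}

We take these for granted for the moment.

\begin{proof}[Proof of Theorem \ref{th1}]
\emph{Existence.} Start from the zero function, and let $U^{(n+1)}$ solve the linear equation of Lemma \ref{lin} with data $(U_0,U_1)$ and force $-Q(u^{(n)},U^{(n)})$. Let $h=C_1\cE_\e(U)(0)$, which depends only on the data, and let $K=2C_1K_0$. Lemmas \ref{lin} and \ref{bil} give
\begin{equation}\label{iter}
[U^{(n+1)}]_\e\le h+K\,[U^{(n)}]_\e*[U^{(n)}]_\e .
\end{equation}
Since $1+|\xi|+\La\le C_am$, we have $mh\le C_am^4(\|\p_yU_0\|+\|U_1\|)$. As $m^4=e^{a|\xi|^{1/2}}$, \eqref{small0} yields $|mh|_{1/2}\le C_ac_0$. For small $c_0$, Lemma \ref{maj} therefore provides $g$, and $[U^{(n)}]_\e\le g$ for all $n$ by induction. By bilinearity,
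\[
[U^{(n+1)}-U^{(n)}]_\e\le2K\,g*[U^{(n)}-U^{(n-1)}]_\e,\qquad 2K\|g\|_{L^1}\le\tfrac12 .
\]
Thus $\sum_n[U^{(n+1)}-U^{(n)}]_\e$ is integrable in $\xi$. For almost every $\xi$, the iterates converge in $C(V)\cap C^1(H)$ to a limit $U$. Moreover $[U^{(n)}-U]_\e\to0$ in $L^1$, and
\begin{equation}\label{dom}
[U]_\e\le g .
\end{equation}
Lemma \ref{bil} lets us pass to the limit in the force, so $U$ solves \eqref{mode}. It is real, since the iterates are, and it satisfies \eqref{class} since $|mg|_{1/2}<\infty$. By \eqref{dict} and Lemma \ref{maj},
\[
\rE^\e_s(U)\le C_s|m^2g|_s\le C_s|m^2h|_s\le C_s\,\fH^\e_s(U_0,U_1).
\]
Neither the iterates nor $g$ depend on $\gamma$, so \eqref{dom} holds for every $\gamma\in[\ka,\frac14]$.

\emph{Uniqueness.} Let $U'$ be another solution, and write $[\,\cdot\,]^T_\e$ for the bracket on $[0,T]$. We have
\[
(1+\La)\cE_\e(U')\le C_a\,mw\bigl(\|\p_tU'\|+\|\p_yU'\|\bigr),
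\]
which by \eqref{class} is bounded in $L^1_\xi$ for $t\le T$. By \eqref{point} and Lemma \ref{lin}, $[U']^T_\e$ is integrable. Hence $X(T)=\|[U'-U]^T_\e\|_{L^1}$ is finite. It is continuous by dominated convergence, and $X(0)=0$. Lemmas \ref{lin} and \ref{bil}, applied to $U'-U$, give
\[
X\le K\bigl(2\|g\|_{L^1}+X\bigr)X\le\tfrac12X+KX^2 .
\]
So $X$ never takes a value in $(0,\frac1{2K})$, and $X\equiv0$.
\end{proof}

It remains to prove the first two lemmas; the third is proved in Appendix \ref{app}.

\begin{proof}[Proof of Lemma \ref{lin}]
Existence, uniqueness, continuity and the energy identity follow by expanding in eigenfunctions of $A$. The solution is measurable in $\xi$ when the data and the force are: it is the limit of Galerkin approximations in a fixed basis of $H_0^2$, whose coefficients are continuous in $\xi$.

If $z\ge0$ and $\p_tz+\frac12z\le f$ with $f\ge0$, then $\p_t(wz)+(\frac14+\La)wz\le wf$. Integrating, we get
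\begin{equation}\label{ode}
\langle wz\rangle\le5\Bigl((wz)(0)+\int_0^\infty wf\,dt\Bigr).
\end{equation}
We use this twice. Let
\[
z^2=\|\p_tZ+\tfrac12Z\|^2+\|A^{\frac12}Z\|^2-\tfrac14\|Z\|^2 .
\]
Since $A\ge\pi^2$, $z$ is comparable to $\|\p_tZ\|+\|\nabla_\e Z\|$. The energy identity reads $\frac12\p_t(z^2)+\frac12z^2=\operatorname{Re}(F\,|\,\p_tZ+\frac12Z)$. Hence $\p_tz+\frac12z\le\|F\|$, and
\[
\langle wz\rangle\le5\bigl((wz)(0)+\{F\}\bigr).
\]
Next, $\p_t\|Z\|+\frac12\|Z\|\le\|\p_tZ+\frac12Z\|\le z$. Since $\La$ is nonincreasing in time, $\p_t(\La\|Z\|)+\frac12\La\|Z\|\le\La z$. Now \eqref{ode} gives
\[
\langle w\La\|Z\|\rangle\le5\bigl((w\La\|Z\|)(0)+\langle wz\rangle\bigr).
\]
The lemma follows from these two bounds.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bil}]
From $\|u\|_\infty\le\|\p_yu\|$ and $\|v\|_\infty\le|\xi|\|u\|$ we get
\[
\|Q(u,Z)\|\le\|\p_yu\|*\bigl(|\xi|\|Z\|\bigr)+\bigl(|\xi|\|u\|\bigr)*\|\p_yZ\| .
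\]
Moreover,
\begin{equation}\label{key}
w(t,\xi)\le e^{-\ka t}w(t,\eta)\,w(t,\xi-\eta),\qquad e^{-\ka t}|\xi|=K_0\La^2 .
\end{equation}
Since $\La^2w\|Z\|\le\La\cE_0(Z)$, and likewise for $u$, \eqref{point} follows. Integrating it in time, with the factor carrying $\La$ in $L^1_t$ and the other in $L^\infty_t$, gives the last assertion.
\end{proof}

\section{Propagation of regularity for $\p_yu_\Phi$}\label{s3}

In this section $\e=0$, and we omit it from the notation. Now $H=\{f\in L^2:\bar f=0\}$, $V=H\cap H^1_0$ and $Pf=f-\bar f$. Also $Af=-P\p_y^2f$ on $D(A)=V\cap H^2$. For $f\in D(A)$,
\begin{equation}\label{ell}
\|A^{\frac12}f\|=\|\p_yf\|,\qquad \|Af\|\le\|\p_y^2f\|\le C\|Af\| .
\end{equation}
Indeed, integration by parts shows that $\p_y^2f$ is orthogonal to $6y(1-y)$, so the mean of $\p_y^2f$ equals $(Af\,|\,6y(1-y))$.

The nonlinear term vanishes at the walls, but its projection does not. We split off a thin layer near the walls, and for that part we differentiate in time instead of in $y$. Time derivatives serve the same purpose in \cite[Appendix B]{PZ} and in \cite{LY}. Put $N=2+|\xi|^{1/2}$, so that $1+\La\le C_aN$.

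\begin{lem}\label{layer}
Fix $\xi$. Let $\p_t^2u+\p_tu+Au=Pf$ with $u(0)\in D(A)$ and $\p_tu(0)\in V$. Suppose that $f(t)\in H^1_0$ and that $\bar f$ is locally absolutely continuous. Then
\[
[\p_yu]\le C\bigl(\cE(\p_yu)(0)+\{\p_yf\}\bigr)+C_a\bigl(N^{\frac12}\{f\}+N^{-\frac12}\{\p_t\bar f\}\bigr).
\]
\end{lem}

\begin{proof}
We may assume that the right side is finite. The function $\phi=\frac N{N-1}\min(1,Ny,N(1-y))$ belongs to $H^1_0$, and
\[
\bar\phi=1,\qquad\|\p_y\phi\|\le CN^{\frac12},\qquad\|\phi-1\|\le CN^{-\frac12}.
\]
Write $Pf=f^\flat+f^\sharp$, with $f^\flat=f-\bar f\phi\in V$ and $f^\sharp=\bar f(\phi-1)\in H$. Accordingly $u=u^\flat+u^\sharp$, where $u^\sharp$ has zero data and force $f^\sharp$. Lemma \ref{lin} applied to $A^{1/2}u^\flat$, together with \eqref{ell}, gives
\[
[\p_yu^\flat]\le C\bigl(\cE(\p_yu)(0)+\{\p_yf\}+N^{\frac12}\{f\}\bigr).
\]

The function $\p_tu^\sharp$ solves the linear equation with data $(0,f^\sharp(0))$ and force $\p_tf^\sharp$. From \eqref{ell} and $Au^\sharp=f^\sharp-\p_t^2u^\sharp-\p_tu^\sharp$ we obtain
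\[
\cE(\p_yu^\sharp)\le C\bigl(\cE(\p_tu^\sharp)+w\|f^\sharp\|\bigr)+\La\,\cE(u^\sharp).
\]
Applying Lemma \ref{lin} to $\p_tu^\sharp$ and to $u^\sharp$, we find
\[
[\p_yu^\sharp]\le C\bigl(\langle w\|f^\sharp\|\rangle+\{\p_tf^\sharp\}\bigr)+C_aN\{f^\sharp\}.
\]
An integrable function on $\R^+$ is bounded by its total variation, and $|\p_tw|\le(1+\La)w$. Hence $\langle w\|f^\sharp\|\rangle\le C_aN\{f^\sharp\}+\{\p_tf^\sharp\}$. The bound on $\|\phi-1\|$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Poincar\'e's inequality, \eqref{small1} implies \eqref{small0}. We return to the iterates of Section \ref{s2} and set
\[
G_n=N^{\frac12}[u^{(n)}]+[\p_yu^{(n)}].
\]
Suppose that $G_n$ is integrable. Write $u$ for $u^{(n)}$, and let $f=-Q(u,u)$. Then $f$ vanishes at $y=0,1$, and incompressibility gives
\[
\p_yf=-Q(u,\p_yu),\qquad \p_t\bar f=-2\p_x\int_0^1u\,\p_tu\,dy .
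\]
By Lemma \ref{bil}, $\{f\}\le2K_0[u]*[u]$ and $\{\p_yf\}\le2K_0[u]*[\p_yu]$. By \eqref{key} and the subadditivity of $\La$ in $\xi$,
\[
w\|\p_t\bar f\|\le2K_0\La^2\,\bigl(\cE(u)*\cE(u)\bigr)\le4K_0\La\,\Bigl(\bigl(\La\cE(u)\bigr)*\cE(u)\Bigr),
\]
so that $\{\p_t\bar f\}\le C_aN\,([u]*[u])$. Since $N(\xi)\le N(\eta)N(\xi-\eta)$, Lemma \ref{layer} and \eqref{iter} yield
\[
G_{n+1}\le h'+K'\,G_n*G_n .
\]
Here $K'$ depends only on $a$ and $\ka$, and
\[
h'=C\bigl(N^{\frac12}\cE(u)(0)+\cE(\p_yu)(0)\bigr)
\]
is formed from the data $(u_0,u_1)$. We are free to enlarge $K'$, and do so once below.

As before, \eqref{small1} gives $|mh'|_{1/2}\le C_ac_1$. For small $c_1$, Lemma \ref{maj} provides $g'=h'+K'g'*g'$, and $G_n\le g'$ for all $n$ by induction. From now on $u$ is the solution. By weak lower semicontinuity of the norms and Fatou's lemma,
\begin{equation}\label{dom2}
N^{\frac12}[u]+[\p_yu]\le g' .
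\end{equation}

To bound $\p_t^2u=-\p_tu-Au-PQ(u,u)$, observe that
\[
\|\La\cE(u)\|_{L^2_t}\le\La(0,\xi)^{\frac12}[u]\le C_ag' .
\]
By \eqref{point}, the $L^2_t$ norm of $w\|Q(u,u)\|$ is at most $C_a\,g'*g'$. We take $K'$ larger than this constant, so that the bound is at most $g'$. Thus the $L^2_t$ norm of $w\|\p_t^2u\|$ is at most $Cg'$.

By \eqref{dict} and \eqref{besov}, the left side of \eqref{high} is therefore at most $C_s|m^2g'|_s\le C_s|m^2h'|_s$. Since $N^{1/2}\le2+|\xi|^{1/4}$, this is bounded by the right side of \eqref{high}.
\end{proof}

\section{Convergence to the hyperbolic Prandtl system}\label{s4}

We regard $\wt U=(u,\e v)$ as an approximate solution of the scaled system. Here $\gamma=\ka$, the operators $A$ and $P$ correspond to the given $\e>0$, and $g,g'$ are the majorants of the hydrostatic solution in \eqref{dom} and \eqref{dom2}. The proofs above show that
\begin{equation}\label{gM}
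|m^2g|_{\frac12}\le Cc_2,\qquad |m^2g|_s+|m^2g'|_{\frac12}\le CM\quad\text{for }\tfrac12\le s\le3 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th3}]
The hydrostatic pressure term $(\p_xp,0)$ does not depend on $y$, so it is orthogonal to $H$. Hence, at almost every frequency,
\begin{equation}\label{diff}
\p_t^2W+\p_tW+AW=-P\bigl(Q(u^\e-u,U^\e)+Q(u,W)+\e R\bigr),
\end{equation}
where
\[
R=\bigl(-\e\p_x^2u,\ \p_t^2v+\p_tv-\Delta_\e v+Q(u,v)\bigr).
\]

We first estimate $R$. Let $\omega=\p_yu$ and $q=Q(u,u)$. Integrating the equation for $u$ in $y$ gives
\[
\p_t^2v+\p_tv=-\p_x\Bigl(\omega-(1-y)\,\omega|_{y=0}-y\,\omega|_{y=1}-\int_0^y(q-\bar q)\,dy'\Bigr).
\]
Since $\bar\omega=0$, we have $\|\omega\|_\infty^2\le3\|\omega\|\|\p_y\omega\|$. Therefore $|\xi|\|\omega\|_\infty\le\xi^2\|\omega\|+\|\p_y\omega\|$, and
\[
\|R\|\le C\bigl((1+\xi^2)\|\omega\|+\|\p_y\omega\|+|\xi|^3\|u\|+|\xi|\|q\|\bigr)+\|Q(u,v)\| .
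\]
As $\frac14-\frac\ka2\ge\ka$, the bound \eqref{dom} with $\gamma=\frac14$ implies, for our present weight,
\begin{equation}\label{extra}
|\xi|^{\frac12}\{u\}\le C_a\,g .
\end{equation}
Using also $[v]_0\le|\xi|[u]_0$ and Lemma \ref{bil}, we arrive at
\[
\{R\}\le C_a\bigl((1+|\xi|^{\frac52})g+g'+g*(|\xi|g)\bigr).
\]
By \eqref{gM}, \eqref{prod} and $m(\xi)\le m(\eta)m(\xi-\eta)$, it follows that $|m^2\{R\}|_{1/2}\le C_aM$, where we may suppose that $C_a\ge1$.

With this constant, set $\delta=\fH^\e_{1/2}(W_0,W_1)+C_aM\e$, which we may assume finite. Let $X=|m^2[W]_\e|_{1/2}$. We have
\[
[\wt U]_\e\le(1+\e|\xi|)^2g,\qquad \cE_\e(U^\e)(0)\le\cE_\e(W)(0)+[\wt U]_\e .
\]
So \eqref{gM}, together with \eqref{dom} and Lemma \ref{maj} for $U^\e$, gives
\begin{equation}\label{crude}
X\le\bigl|m^2[U^\e]_\e\bigr|_{\frac12}+\bigl|m^2[\wt U]_\e\bigr|_{\frac12}\le C(\delta+c_2).
\end{equation}
On the other hand, Lemmas \ref{lin} and \ref{bil} applied to \eqref{diff} yield
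\[
[W]_\e\le C_1\bigl(\cE_\e(W)(0)+\e\{R\}\bigr)+K\bigl([U^\e]_\e+[\wt U]_\e\bigr)*[W]_\e .
\]
By \eqref{prod} and \eqref{crude}, this implies
\[
X\le C\delta+CK(\delta+c_2)X .
\]
Choose $c_2$ so that $4CKc_2\le1$. If $\delta\le c_2$, the last term is absorbed and $X\le2C\delta$. If $\delta>c_2$, the same bound follows from \eqref{crude}. The theorem now follows from \eqref{dict}.
\end{proof}

\appendix
\section{Functional framework and the proof of Lemma \ref{maj}}\label{app}

Let $\Delta_k$ be the homogeneous dyadic blocks in $x$, as in \cite{BCD}. The norms used above are
\[
\|f\|_{\cB^s}=\sum_{k\in\Z}2^{ks}\|\Delta_kf\|_{L^2(\cS)},\qquad
\|f\|_{\wt L^p(\cB^s)}=\sum_{k\in\Z}2^{ks}\|\Delta_kf\|_{L^p(\R^+;L^2(\cS))}.
\]
As usual, elements of $\cB^{1/2}$ satisfy $f=\sum_k\Delta_kf$. By the Cauchy--Schwarz inequality, $\|g\|_{L^1}\le\sqrt2\,|g|_{1/2}$, so their Fourier transforms lie in $L^1_\xi(L^2_y)$. Plancherel's theorem and Minkowski's inequality show that
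\begin{equation}\label{besov}
\|f\|_{\cB^s}\simeq\bigl|\,\|f\|\,\bigr|_s,\qquad
\|f\|_{\wt L^p(\cB^s)}\le C_s\bigl|\,\|\wh f\|_{L^p_t(L^2_y)}\bigr|_s\quad(2\le p\le\infty),
\end{equation}
with constants depending only on $s$.

We need the classical product law in the following form:
\begin{equation}\label{prod}
|f*g|_s\le C_s|f|_{\frac12}|g|_s,\qquad-\tfrac12<s\le\tfrac12 .
\end{equation}
By the triangle inequality, it suffices to check it for $f$ supported in $I_j$ and $g$ in $I_l$. If $|j-l|\ge2$, then $f*g$ is supported where $|\xi|\simeq2^{\max(j,l)}$, and Young's inequality gives
\[
|f*g|_s\le C\,2^{s\max(j,l)+\frac12\min(j,l)}\|f\|_{L^2}\|g\|_{L^2}\le C\,2^{\frac j2+ls}\|f\|_{L^2}\|g\|_{L^2},
\]
because $s\le\frac12$. If $|j-l|\le1$, then $f*g$ is supported in $\{|\xi|\le2^{l+3}\}$ and bounded by $\|f\|_{L^2}\|g\|_{L^2}$. It remains to note that $\sum_{k\le l+2}2^{k(s+1/2)}\le C_s2^{j/2+ls}$, because $s>-\frac12$.

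\begin{proof}[Proof of Lemma \ref{maj}]
Let $C_0\ge1$ be the constant in \eqref{prod} for $s=\frac12$, and let $c_*=1/(16C_0)$. The Catalan numbers, defined by $b_1=1$ and $b_n=\sum_{j=1}^{n-1}b_jb_{n-j}$, satisfy $b_n\le4^{n-1}$. By their recursion,
\[
g=\sum_{n\ge1}b_nK^{n-1}h^{*n}
\]
solves $g=h+Kg*g$. Since $m$ is submultiplicative, $|mh^{*n}|_{1/2}\le C_0^{n-1}|mh|_{1/2}^n$. Summing gives $|mg|_{1/2}\le2|mh|_{1/2}$, and hence $K\|g\|_{L^1}\le2\sqrt2\,c_*\le\frac14$.

For the last estimate, suppose that $\xi=\xi_1+\dots+\xi_n$ and that $|\xi_1|$ is the largest of the $|\xi_j|$. Then
\begin{equation}\label{tri}
|\xi|\le n|\xi_1|,\qquad|\xi|^{\frac12}\le|\xi_1|^{\frac12}+\frac12\sum_{j\ge2}|\xi_j|^{\frac12},
\end{equation}
as one sees by squaring the second inequality. Thus $m^2(\xi)\le m^2(\xi_1)\prod_{j\ge2}m(\xi_j)$. Let $\sigma=\max(s-\frac12,0)$. By symmetry in the $\xi_j$, for $n\ge2$,
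\[
|\xi|^\sigma m^2h^{*n}\le n^{\sigma+1}\bigl(|\xi|^\sigma m^2h\bigr)*(mh)^{*(n-1)} .
\]
Applying \eqref{prod} with exponent $s-\sigma\in(-\frac12,\frac12]$, we get
\[
|m^2h^{*n}|_s\le C_s\,n^{\sigma+1}\bigl(C_0|mh|_{\frac12}\bigr)^{n-1}|m^2h|_s .
\]
Therefore $|m^2g|_s\le C_s|m^2h|_s\sum_{n\ge1}n^{\sigma+1}4^{1-n}$, and the series converges.
\end{proof}

\end{document}
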